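\documentclass[preprint]{elsarticle}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definitions}{Definitions}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\OK}{\mathfrak{O}_K}

\begin{document}
\title{An Elementary Proof of the Infinitude of Perrin Pseudoprimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grantham proved that a monic, squarefree polynomial with nonzero constant term
has $\gg X^c$ Frobenius pseudoprimes below $X$, for some $c>0$. In particular,
there are infinitely many Perrin pseudoprimes. We give a short elementary proof,
which allows any $c<1/(33n+88)$, where $n$ is the degree of the splitting field.
It uses no complex analysis, no information about zeros of $L$-functions, and no
theorem on shifted primes without large prime factors.
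\end{abstract}
\maketitle

\section{Introduction}

A probable prime test checks a congruence that primes are known to satisfy. The
Fermat test checks whether $2^{m-1}\equiv 1\bmod m$, and the Lucas, Lehmer and
Perrin tests check similar congruences for recurrence sequences of order two or
three. These tests are fast, so one would like to know whether the composites
that pass them, the pseudoprimes, ever run out.

Adams and Shanks \cite{as} conjectured in 1982 that for the Perrin test they do
not. Grantham \cite{perrin} proved this, and more generally gave a power lower
bound for the number of Frobenius pseudoprimes. He adapted the construction of
Carmichael numbers by Alford, Granville and Pomerance \cite{agp}, which goes back
to a heuristic of Erd\H{o}s \cite{erdos}. His proof uses the explicit formula for
Hecke $L$-functions, a zero-free region, a Landau--Page lemma, a log-free
zero-density estimate, the Brun--Titchmarsh inequality, and Friedlander's theorem
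\cite{fri} on primes $q$ for which $q-1$ has no large prime factor. Banks,
G\"ulo\u{g}lu and Yeager \cite{bgy} treated Carmichael numbers with prime factors
in any Chebotarev class, also by way of zeros of $L$-functions.

The number of Carmichael numbers below $X$ has recently been shown to be
$X^{1-o(1)}$ \cite{kkhh}, \cite{granville}, and Shunia \cite{shunia} has obtained
a power lower bound for Baillie--PSW pseudoprimes. The arguments of
\cite{granville} and \cite{shunia} rest on deep new theorems about shifted primes
and on the generalized Riemann hypothesis, for which OpenAI has released a proof
(see \cite[\S1.4]{shunia}). The Riemann hypothesis for Dedekind zeta functions
would also shorten \cite{perrin}, through the Chebotarev theorem of \cite{lo}, but
only by putting a much harder theorem in the place of the zero-density estimate.

This paper proves Grantham's theorem with none of these tools. Beyond basic
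algebraic number theory, we quote only Chebyshev's estimates, a bound for divisor
sums, and the textbook count of ideals by lattice points.

The main observation is that the construction never needs primes in any
particular progression. It needs them only on average over a family of moduli,
and we can arrange that each prime divides a very small proportion of the family.
No single nonprincipal character then carries much weight, and it is enough to
know that the character sums over primes up to $x$ add up to at most
$x(\log x)^A$. This bound is worse than trivial for any one character, so Siegel
zeros play no part in it. The price is that the moduli must be built from more
than $(\log x)^C$ primes $q$, with $C$ large, whose predecessors $q-1$ have a
small common multiple. We obtain these from a preliminary run of the same
construction.

The separate techniques are known. Theorem~\ref{thm:mean} is a weak number field
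version of Vaughan's mean value theorem and is proved by his method
\cite{vaughan}; see \cite{mm} for a Bombieri--Vinogradov theorem with a splitting
condition. Baker \cite{baker} used mean value estimates in a related way for
pairwise coprime moduli. The pigeonhole argument of Section~4 is Prachar's
\cite{prachar}, as adapted in \cite{agp}. Wright applied that argument twice,
assuming a conjecture on the least prime in a progression, and our two choices of
the parameter $u$ in Section~5 are the same as his; see \cite{wright} and the
earlier papers cited there. The final count follows \cite[\S1]{agp}. What we add
is the observation that the weak mean value bound is enough for both applications
of Prachar's argument, and hence for the whole theorem.

\section{Background}

The following notions are from \cite{frob}.

\begin{definitions}
Let $f\in\mathbb{Z}[T]$ be monic of degree $e$ and discriminant $\Delta$, and let
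$m$ be an odd composite with $(m,f(0)\Delta)=1$. Work in
$(\mathbb{Z}/m\mathbb{Z})[T]$ and put $f_0=f$. For $1\le i\le e$, let $F_i$ be the
monic generator of the ideal $(T^{m^i}-T,f_{i-1})$, if there is one, and put
$f_i=f_{i-1}/F_i$. Then $m$ is a {\bf Frobenius pseudoprime} with respect to $f$ if
\begin{enumerate}
\item every $F_i$ exists and $f_e=1$;
\item $F_i(T)$ divides $F_i(T^m)$ for $2\le i\le e$;
\item $\left(\frac{\Delta}{m}\right)=(-1)^S$, where $S=\sum_{2\mid i}\deg(F_i)/i$.
\end{enumerate}

Let $K$ be a number field. An odd composite $m$ prime to $\disc(K)$ is a
{\bf Carmichael-Frobenius number} with respect to $K$ if it is a Frobenius
pseudoprime with respect to every monic $f\in\mathbb{Z}[T]$ that has all its roots
in $K$ and satisfies $(m,f(0)\disc(f))=1$.
\end{definitions}

Our goal is Theorem 2.1 of \cite{perrin}, with an explicit exponent.

\begin{theorem}\label{thm:main}
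Let $f\in\mathbb{Z}[T]$ be monic and squarefree with $f(0)\ne0$, and let its
splitting field $K$ have degree $n$. Fix $0<c<1/(33n+88)$. For all sufficiently
large $X$, at least $X^c$ integers below $X$ are both Carmichael-Frobenius numbers
with respect to $K$ and Frobenius pseudoprimes with respect to $f$.
\end{theorem}

The condition $f(0)\ne0$ is implicit in \cite{perrin}, since the definition
requires $(m,f(0))=1$; it places no restriction on $K$. The exponent stated in
\cite[Theorem 5.3]{perrin} is below $1/(24A_0n^2)$, where $A_0$ is a zero-density
exponent for which the value $2890$ is quoted. All constants in our proof are
effective.

As in \cite{perrin}, we look for Carmichael numbers whose prime factors split
completely. The next lemma, from \cite{frob}, shows why this suffices.

\begin{lemma}\label{lem:korselt}
Let $m$ be an odd, squarefree composite. Suppose that every prime $p\mid m$ splits
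completely in $K$ and satisfies $p-1\mid m-1$. Then $m$ is a Carmichael-Frobenius
number with respect to $K$.
\end{lemma}
\begin{proof}
The primes dividing $m$ are unramified, so $(m,\disc(K))=1$. Let $f$ be as in the
definition, and let $p\mid m$. Reducing the roots of $f$ modulo a prime of $K$
above $p$ shows that $f$ is a product of distinct linear factors over
$\mathbb{F}_p$. Hence $\disc(f)$ is a nonzero square mod $p$. Also $f$ divides
$T^m-T$ mod $p$, since the latter vanishes on $\mathbb{F}_p$. As $f$ is monic and
$m$ is squarefree, $f$ divides $T^m-T$ mod $m$. Therefore $F_1=f$, every other
$F_i$ is $1$, and both sides of the third condition equal $1$.
\end{proof}

For the Perrin test, take $f=T^3-T-1$ and let $A_j$ be the sum of the $j$th powers
of its roots, for $j\in\mathbb{Z}$. If $m$ is as in the lemma and prime to
$\disc(f)=-23$, the proof shows that $\left(\frac{-23}{m}\right)=1$ and that
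$A_{j+m}\equiv A_{j+1}\bmod m$ for all $j$. Thus
$$(A_{-m-1},A_{-m},A_{-m+1},A_{m-1},A_m,A_{m+1})\equiv
(A_{-2},A_{-1},A_0,A_0,A_1,A_2)\bmod m.$$
This is the S-signature of \cite{as}, so $m$ is a Perrin pseudoprime.

\section{Distribution of Split Primes}

In this section and the next, $K$ is any Galois number field, $n$ is its degree,
$\OK$ is its ring of integers and $N$ is the norm. A rational prime is
{\bf split} if it splits completely in $K$. Implied constants, and the meaning of
``sufficiently large,'' depend only on $K$.

We take three standard facts for granted. The first is Chebyshev's theorem
\cite[Ch.~XXII]{hw}: for $v\ge2$,
$$\pi(v)\gg v/\log v,\qquad \sum_{m\le v}\Lambda(m)\ll v,\qquad
\prod_{p\le v}p\le 4^v.$$
The second is that, for each fixed positive integer $j$, the divisor function
satisfies $\sum_{m\le v}\tau(m)^j\ll_j v(\log 2v)^{2^j}$ for $v\ge1$
\cite[Ch.~1]{ik}.

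The third is the Dedekind--Weber count of ideals
\cite[Ch.~6, Theorem 39 and its proof]{marcus}. Embed $K$ in
$\mathbb{R}^{r_1}\times\mathbb{C}^{r_2}\cong\mathbb{R}^n$, and let $w$ be the number
of roots of unity in $K$. There is a bounded set $R\subset\mathbb{R}^n$, whose
boundary is covered by finitely many Lipschitz images of $[0,1]^{n-1}$, such that
for every $\rho>0$ the set $\OK\cap\rho R$ consists of exactly $w$ generators of
each nonzero principal ideal of norm at most $\rho^n$. Moreover, if $a(m)$ is the
number of ideals of norm $m$, there is a $\kappa>0$ with
\begin{equation}\label{eq:weber}
\sum_{m\le v}a(m)=\kappa v+O(v^{1-1/n})\qquad(v\ge1).
\end{equation}

Let $b(m)$ and $\Lambda_K(m)$ be the sums of the M\"obius and von Mangoldt functions
of $K$, respectively, over the ideals of norm $m$. Write $*$ for Dirichlet
convolution and $\delta$ for its identity. Unique factorization of ideals gives
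$$b*a=\delta,\qquad \Lambda_K*a=a\log,\qquad |b|\le a\le\tau^n,\qquad
0\le\Lambda_K\le n\Lambda.$$
If $p$ is unramified, then $\Lambda_K(p)$ is $n\log p$ when $p$ is split and $0$
otherwise. For an arithmetic function $g$ and an ordinary Dirichlet character
$\chi$, put
$$S_g(v,\chi)=\sum_{m\le v}g(m)\chi(m).$$

We need three classical estimates, in forms weak enough to be proved quickly.

\begin{lemma}\label{lem:mertens}
For $v\ge2$,
$$\sum_{\substack{p\le v\\ p\ \mathrm{split}}}\frac{\log p}{p}=\frac1n\log v+O(1).$$
\end{lemma}
\begin{proof}
Sum the identity $\Lambda_K*a=a\log$ up to $v$ and use \eqref{eq:weber} on both
sides:
$$\sum_{m\le v}\Lambda_K(m)\left(\frac{\kappa v}{m}
+O\bigl((v/m)^{1-1/n}\bigr)\right)=\kappa v\log v+O(v).$$
By Chebyshev's theorem and partial summation, the error terms on the left total
$O(v)$. Hence $\sum_{m\le v}\Lambda_K(m)/m=\log v+O(1)$. Ramified primes and higher
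prime powers contribute $O(1)$ to this sum.
\end{proof}

\begin{lemma}\label{lem:ideals}
Let $q$ be squarefree and prime to $\disc(K)$, and let $\chi$ be a nonprincipal
character mod $q$. Then $S_a(v,\chi)\ll qv^{1-1/n}$ for $v\ge1$.
\end{lemma}
\begin{proof}
By \eqref{eq:weber} we may assume that $q\le v^{1/n}$. We treat one ideal class at
a time. Fix an integral ideal $\mathfrak b$ in the inverse class, independently of
$q$, and put $F(\alpha)=N(\alpha)/N(\mathfrak b)$ for $\alpha\in\mathfrak b$. In
suitably oriented $\mathbb{Z}$-bases, $F(\alpha)$ is the determinant of
multiplication by $\alpha$ from $\OK$ to $\mathfrak b$. So $F(\alpha)\bmod q$
depends only on $\alpha\bmod q\mathfrak b$.

The ring $\OK/q\OK$ is a product of finite fields, and the norm between finite
fields is surjective. Hence $N$ maps the units of this ring onto
$(\mathbb{Z}/q\mathbb{Z})^*$, and some unit $\beta$ has $\chi(N(\beta))\ne1$.
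Multiplication by $\beta$ permutes $\mathfrak b/q\mathfrak b$ and multiplies
$\chi(F(\alpha))$ by $\chi(N(\beta))$. Therefore
\begin{equation}\label{eq:complete}
\sum_{\alpha\in\mathfrak b/q\mathfrak b}\chi(F(\alpha))=0.
\end{equation}

Divide $R$ into $R_+$ and $R_-$ according to the sign of the norm. The cuts lie
along the real coordinate hyperplanes, so both parts have boundaries of the same
kind as $R$. The ideals of our class are the $(\alpha)\mathfrak b^{-1}$ with
$0\ne\alpha\in\mathfrak b$, and they have norms $|F(\alpha)|$. With
$\rho=(vN(\mathfrak b))^{1/n}\ge q$, their contribution to $S_a(v,\chi)$ is thus
$$\frac1w\sum_{\pm}\chi(\pm1)\sum_{\alpha\in\mathfrak b\cap\rho R_\pm}\chi(F(\alpha)).$$
Tile $\mathbb{R}^n$ by translates of $q$ times a fixed fundamental parallelepiped of
$\mathfrak b$. By \eqref{eq:complete}, only the tiles that meet the boundary of
$\rho R_\pm$ contribute to the inner sum. By the Lipschitz condition, this boundary
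is covered by $O((\rho/q)^{n-1})$ sets of diameter $O(q)$, so it meets
$O((\rho/q)^{n-1})$ tiles. Each tile has $q^n$ points of $\mathfrak b$, and the
total is $O(q\rho^{n-1})$.
\end{proof}

For $D\ge2$, let $\EuScript X$ be the set of primitive characters whose conductor
$q$ is squarefree, is prime to $\disc(K)$, and satisfies $1<q\le D$. Note that
$|\EuScript X|\le D^2$. The next lemma is a crude large sieve inequality.

\begin{lemma}\label{lem:sieve}
If $v\ge D^4$, then for every arithmetic function $g$,
$$\sum_{\chi\in\EuScript X}|S_g(v,\chi)|^2\le 2v\sum_{m\le v}|g(m)|^2.$$
\end{lemma}
\begin{proof}
For distinct $\chi,\chi'\in\EuScript X$, the product $\chi\overline{\chi'}$ is a
nonprincipal character to a modulus at most $D^2$. Its sum over $m\le v$ is
therefore at most $D^2$ in absolute value. Let $H$ be the matrix
$(\chi(m))_{\chi\in\EuScript X,\,m\le v}$. The absolute values in each row of $HH^*$
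add up to at most $v+D^4\le2v$. So the eigenvalues of $HH^*$ are at most $2v$, and
$H$ has operator norm at most $\sqrt{2v}$.
\end{proof}

Now put $x=D^{3n+8}$, let $\EuScript S$ be the set of split primes in $(D^4,x]$,
and define
$$W(p)=\log p\,\log(x/p),\qquad \theta(\chi)=\sum_{p\in\EuScript S}\chi(p)W(p).$$
We write $\theta(1)$ for the sum without a character.

\begin{theorem}\label{thm:mean}
There is a constant $A=A(K)>0$ such that, for all sufficiently large $D$,
$$\theta(1)\gg x\qquad\text{and}\qquad
\sum_{\chi\in\EuScript X}|\theta(\chi)|\le x(\log x)^A.$$
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:mertens}, there is a constant $B$ such that $(\log p)/p$ sums to
at least $1$ over the split primes in $(x/B,x/3]$. These lie in $\EuScript S$ when
$D$ is large, so $\theta(1)\ge x/B$.

For the second estimate, let $\lesssim$ denote an inequality that holds up to a
factor $(\log x)^{O(1)}$. Let $b_0$ and $\Lambda_0$ agree with $b$ and $\Lambda_K$ on
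$[1,D^4]$ and vanish elsewhere, and put $\Lambda_1=\Lambda_K-\Lambda_0$. Separating
off the higher prime powers gives
$$\sum_{m\le x}\Lambda_1(m)\chi(m)\log(x/m)=n\theta(\chi)+O(x^{1/2}\log^3x).$$
Since $|\EuScript X|x^{1/2}\le x$, it suffices to show that the absolute values of
the left side, summed over $\EuScript X$, are $\lesssim x$. From
$\Lambda_1*a=a\log-\Lambda_0*a$ we get Vaughan's identity
\begin{equation}\label{eq:vaughan}
\Lambda_1=\Lambda_1*(\delta-b_0*a)\;+\;b_0*(a\log)\;-\;(b_0*\Lambda_0)*a.
\end{equation}
Write any one of the three terms as $g*h$, with the factors as displayed. On
$[1,x]$ both factors are $\ll\tau(m)^{O(1)}\log x$. The bound for divisor sums then
gives
\begin{equation}\label{eq:l2}
\sum_{m\le v}\left(|g(m)|^2+|h(m)|^2\right)\lesssim v\qquad(1\le v\le x).
\end{equation}
Since $\log(x/ij)=\int_i^{x/j}dv/v$ whenever $ij\le x$, we also have
$$\sum_{m\le x}(g*h)(m)\chi(m)\log(x/m)
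=\int_1^xS_g(v,\chi)\,S_h(x/v,\chi)\,\frac{dv}{v}.$$
So it is enough to prove, for each term and uniformly for $1\le v\le x$, that
\begin{equation}\label{eq:goal}
\sum_{\chi\in\EuScript X}|S_g(v,\chi)|\,|S_h(x/v,\chi)|\lesssim x.
\end{equation}

In the first term of \eqref{eq:vaughan}, both $g$ and $h$ vanish on $[1,D^4]$, the
latter because $b*a=\delta$. We may therefore assume that $v$ and $x/v$ both exceed
$D^4$. By Cauchy's inequality, Lemma~\ref{lem:sieve} and \eqref{eq:l2}, the left
side of \eqref{eq:goal} is $\lesssim v\cdot(x/v)=x$.

In the other two terms, $g$ vanishes outside $[1,D^8]$. So \eqref{eq:l2} and
Cauchy's inequality give
$$|S_g(v,\chi)|\lesssim\min(v,D^8)\le D^{8/n}v^{1-1/n}.$$
Here $h$ is $a\log$ or $a$, so Lemma~\ref{lem:ideals} and partial summation give
$|S_h(x/v,\chi)|\lesssim D(x/v)^{1-1/n}$. There are at most $D^2$ characters, so the
left side of \eqref{eq:goal} is $\lesssim D^{3+8/n}x^{1-1/n}=x$.
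\end{proof}

\section{Prachar's Argument}

The next theorem takes the place of \cite[Theorem 3.1]{agp} and
\cite[Theorem 4.1]{perrin}.

\begin{theorem}\label{thm:prachar}
There is a constant $C=C(K)$ with the following property. Let $z\ge2$, let $u$ be a
positive integer, and suppose that $x=z^{(3n+8)u}$ is sufficiently large. Let
$\EuScript Q$ be a set of $r\ge(\log x)^C$ primes, none of which exceeds $z$ or
divides $\disc(K)$. Then there are a positive integer $k\le x$ and a set
$\EuScript P$ of split primes in $(z,x]$ such that
$$|\EuScript P|\ge\frac{(r/u)^u}{(\log x)^4}\qquad\text{and}\qquad
k\mid p-1\mid kL\quad\text{for all }p\in\EuScript P,$$
where $L$ is the product of the primes in $\EuScript Q$ that do not divide $k$.
\end{theorem}
\begin{proof}
Take $C=A+6$, and use the notation of Theorem~\ref{thm:mean} with $D=z^u$. Note that
$u\le\log x\le r$. Let $\EuScript D$ be the set of products of $u$ distinct primes
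from $\EuScript Q$. Its members are at most $D$, and
$|\EuScript D|=\binom ru\ge(r/u)^u$. Any given prime, and hence any given integer
greater than $1$, divides at most
\begin{equation}\label{eq:spread}
\frac ur\,|\EuScript D|\le\frac{|\EuScript D|}{(\log x)^{A+5}}
\end{equation}
members of $\EuScript D$.

Let $d\in\EuScript D$. The nonprincipal characters mod $d$ are induced by those
$\chi\in\EuScript X$ whose conductor $q_\chi$ divides $d$, and no prime of
$\EuScript S$ divides $d$. So orthogonality gives
$$\phi(d)\sum_{\substack{p\in\EuScript S\\ p\equiv1\bmod d}}W(p)
=\theta(1)+\sum_{\substack{\chi\in\EuScript X\\ q_\chi\mid d}}\theta(\chi).$$
Sum this over $d$. By \eqref{eq:spread} and Theorem~\ref{thm:mean},
$$\sum_{d\in\EuScript D}\ \sum_{\substack{p\in\EuScript S\\ p\equiv1\bmod d}}\phi(d)W(p)
\ge|\EuScript D|\left(\theta(1)-\frac{x}{(\log x)^5}\right)\gg x|\EuScript D|.$$
If $p=dk+1\le x$, then $\phi(d)W(p)\le(x/k)(\log x)^2$. Hence
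$$\sum_{k\le x}\frac1k\,\#\{d\in\EuScript D:dk+1\in\EuScript S\}
\gg\frac{|\EuScript D|}{(\log x)^2}.$$
It follows that for some $k\le x$ there are $\gg|\EuScript D|/(\log x)^3$ members $d$
of $\EuScript D$ with $dk+1\in\EuScript S$.

This $k$ has at most $2\log x$ prime factors. By \eqref{eq:spread} again, at most
$2|\EuScript D|/(\log x)^4$ members of $\EuScript D$ have a factor in common with it.
When these are discarded, at least $|\EuScript D|/(\log x)^4$ values of $d$ remain,
since $x$ is large. They all divide $L$, and we let $\EuScript P$ consist of the
corresponding primes $dk+1$.
\end{proof}

\section{Counting Frobenius Pseudoprimes}

The last ingredient is a form of a theorem of van Emde Boas and Kruyswijk \cite{ek}
and of Meshulam \cite{meshulam}. The proof follows that of
\cite[Theorem 1.1]{agp}.

\begin{lemma}\label{lem:zerosum}
Let $G$ be a finite abelian group whose exponent divides the positive integer $M$,
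and let $h>M\log|G|$ be an integer. Then every sequence $g_1,\dots,g_h$ in $G$ has a
nonempty subsequence with product $1$.
\end{lemma}
\begin{proof}
List the characters $\psi$ of $G$. For $i=1,\dots,h$ in turn, choose an $M$th root of
unity $\zeta_i$ that occurs most often as $\psi(g_i)$ among the characters still on
the list, and strike out those with $\psi(g_i)=\zeta_i$. At most
$|G|(1-1/M)^h<1$ characters survive, so none does. Therefore
$$\sum_\psi\prod_{i=1}^h\bigl(\psi(g_i)-\zeta_i\bigr)=0.$$
Expand the product. By orthogonality, only subsequences with product $1$
contribute. The empty one contributes $|G|\prod_i(-\zeta_i)\ne0$, so there must be
another.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X\to\infty$, and put
$$\gamma=\frac1{11(3n+8)},\qquad y=\left\lfloor\tfrac15\log\log X\right\rfloor,\qquad
Y=y^{\lfloor\log y\rfloor}.$$
Thus $y=Y^{o(1)}$ and $Y=e^{o(y)}$. We may assume that
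$y>2\,|f(0)\disc(f)\disc(K)|$.

First apply Theorem~\ref{thm:prachar} to the field $\mathbb{Q}$ and the set of all
primes up to $y$, with $z=y$ and $u=\lfloor\log y\rfloor$. The parameter $x$ of that
theorem is $Y^{11}$, whose logarithm is $O(\log^2y)$, while $r=\pi(y)=y^{1-o(1)}$. So
the hypotheses hold. We obtain a set $\EuScript Q$ of at least $Y^{1-o(1)}$ primes in
$(y,Y^{11}]$ and a positive integer
$$M\le Y^{11}4^y\le e^{2y}$$
such that $q-1\mid M$ for every $q\in\EuScript Q$.

Next apply the theorem to the field $K$ and this set $\EuScript Q$, with $z=Y^{11}$
and $u=y$. Now $x=Y^{y/\gamma}$, so $\log x\ll y\log^2y$, while $|\EuScript Q|$
eventually exceeds any fixed power of $y$. The primes of $\EuScript Q$ are too large
to divide $\disc(K)$, so the hypotheses hold again. We obtain coprime integers $k$ and
$L$, where $L$ is a product of distinct primes of $\EuScript Q$, and a set
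$\EuScript P$ of split primes $p\in(Y^{11},x]$ with $k\mid p-1\mid kL$. Its size
$P=|\EuScript P|$ satisfies
$$P\ge\frac{\left(Y^{1-o(1)}/y\right)^y}{(\log x)^4}=x^{\gamma-o(1)}.$$

Let $G=(\mathbb{Z}/L\mathbb{Z})^*$. The primes of $\EuScript P$ exceed those of
$\EuScript Q$, so they represent elements of $G$. The exponent of $G$ divides $M$, and
$\log|G|\le Y^{11}\log4<e^y$. Hence Lemma~\ref{lem:zerosum} applies with
$h=\lceil e^{3y}\rceil$. Put $t=\lfloor\log X/\log x\rfloor$. Then $t=e^{(5+o(1))y}$,
and since $(\log x)/y\to\infty$, we have
$$h=o(t),\qquad t=x^{o(1)},\qquad X^{1-o(1)}\le x^t\le X.$$

Call a subset of $\EuScript P$ {\bf good} if its size lies in $(t-h,t]$ and its
product is $1\bmod L$. In any $t$-element subset of $\EuScript P$, choose a largest
subset, possibly empty, with product $1\bmod L$. Fewer than $h$ elements are left
over, for otherwise Lemma~\ref{lem:zerosum} would let us enlarge it. So every
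$t$-element subset is the union of a good set and a set of fewer than $h$ elements.
There are at most $P^h$ sets of the latter kind, so the number of good sets is at least
$$\binom PtP^{-h}\ge P^{t-h}\,t^{-t}\ge x^{(\gamma-o(1))t}=X^{\gamma-o(1)}.$$

Let $m$ be the product of a good set. It is squarefree and composite, and
$m<x^t\le X$. It is $1$ modulo each of the coprime integers $k$ and $L$, so
$p-1\mid kL\mid m-1$ for every prime $p\mid m$. These primes are split and exceed
$y$, so $m$ is odd and prime to $f(0)\disc(f)$. By Lemma~\ref{lem:korselt}, $m$ is a
Carmichael-Frobenius number with respect to $K$, and hence also a Frobenius
pseudoprime with respect to $f$. Different good sets have different products, and
$\gamma=1/(33n+88)>c$, so the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{as}
W.~W. Adams and D.~Shanks.
\newblock Strong primality tests that are not sufficient.
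\newblock {\em Math. Comp.}, 39:255--300, 1982.

\bibitem{agp}
W.~R. Alford, A.~Granville, and C.~Pomerance.
\newblock There are infinitely many {C}armichael numbers.
\newblock {\em Ann. of Math. (2)}, 139:703--722, 1994.

\bibitem{baker}
R.~Baker.
\newblock A theorem of {B}ombieri--{V}inogradov type with few exceptional moduli.
\newblock arXiv:1905.12488, 2019.

\bibitem{bgy}
W.~D. Banks, A.~M. G\"ulo\u{g}lu, and A.~M. Yeager.
\newblock Carmichael meets {C}hebotarev.
\newblock {\em Canad. Math. Bull.}, 56:695--708, 2013.

\bibitem{ek}
P.~van Emde Boas and D.~Kruyswijk.
\newblock A combinatorial problem on finite abelian groups {III}.
\newblock Report ZW 1969-008, Mathematisch Centrum, Amsterdam, 1969.

\bibitem{erdos}
P.~Erd\H{o}s.
\newblock On pseudoprimes and {C}armichael numbers.
\newblock {\em Publ. Math. Debrecen}, 4:201--206, 1956.

\bibitem{fri}
J.~B. Friedlander.
\newblock Shifted primes without large prime factors.
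\newblock In {\em Number Theory and Applications (Banff, 1988)}, pages 393--401.
Kluwer, Dordrecht, 1989.

\bibitem{frob}
J.~Grantham.
\newblock Frobenius pseudoprimes.
\newblock {\em Math. Comp.}, 70:873--891, 2001.

\bibitem{perrin}
J.~Grantham.
\newblock There are infinitely many {P}errin pseudoprimes.
\newblock {\em J. Number Theory}, 130:1117--1128, 2010. arXiv:1903.06825.

\bibitem{granville}
A.~Granville, with Claude.
\newblock The number of {C}armichael numbers up to $x$.
\newblock arXiv:2612.25606, 2026.

\bibitem{hw}
G.~H. Hardy and E.~M. Wright.
\newblock {\em An Introduction to the Theory of Numbers}.
\newblock Oxford University Press, fifth edition, 1979.

\bibitem{ik}
H.~Iwaniec and E.~Kowalski.
\newblock {\em Analytic Number Theory}.
\newblock American Mathematical Society, Providence, 2004.

\bibitem{kkhh}
J.~Kohlmeyer, L.~Kruer, W.~Howe, and G.~Huffman.
\newblock erdos1057-lean.
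\newblock GitHub repository JENW1N/erdos1057-lean, 2026.

\bibitem{lo}
J.~C. Lagarias and A.~M. Odlyzko.
\newblock Effective versions of the {C}hebotarev density theorem.
\newblock In {\em Algebraic Number Fields: $L$-functions and Galois Properties},
pages 409--464. Academic Press, London, 1977.

\bibitem{marcus}
D.~A. Marcus.
\newblock {\em Number Fields}.
\newblock Springer-Verlag, New York, 1977.

\bibitem{meshulam}
R.~Meshulam.
\newblock An uncertainty inequality and zero subsums.
\newblock {\em Discrete Math.}, 84:197--200, 1990.

\bibitem{mm}
M.~R. Murty and V.~K. Murty.
\newblock A variant of the {B}ombieri--{V}inogradov theorem.
\newblock In {\em Number Theory (Montreal, 1985)}, volume~7 of {\em CMS Conf.
Proc.}, pages 243--272. American Mathematical Society, Providence, 1987.

\bibitem{prachar}
K.~Prachar.
\newblock \"Uber die {A}nzahl der {T}eiler einer nat\"urlichen {Z}ahl, welche die
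{F}orm $p-1$ haben.
\newblock {\em Monatsh. Math.}, 59:91--97, 1955.

\bibitem{shunia}
J.~M. Shunia.
\newblock Infinitely many {W}illiams numbers.
\newblock arXiv:2612.38104, 2026.

\bibitem{vaughan}
R.~C. Vaughan.
\newblock An elementary method in prime number theory.
\newblock {\em Acta Arith.}, 37:111--115, 1980.

\bibitem{wright}
T.~Wright.
\newblock Carmichael numbers and least common multiples of $p-1$.
\newblock arXiv:2409.16397, 2024.

\end{thebibliography}
\end{document}
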